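\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Synchronization from typical initial data]
{On the synchronization of Kuramoto oscillators with inertia from typical initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $N$ nonidentical Kuramoto oscillators, with or without inertia, achieve complete frequency synchronization from all but a fraction $N^{-\gamma}$ of the initial phases once the coupling exceeds a threshold independent of $N$. The exponent $\gamma$, the inertia and the natural frequencies are arbitrary. This establishes, with high probability, the synchronization conjectured by Hsia, Jung and Kwon and the uniform bound on the pathwise critical coupling conjectured by Ha and Ryoo. We also show that, for an open set of frequency vectors, non-synchronizing solutions persist at every large coupling.
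\end{abstract}

\maketitle

\section{Introduction}

Clocks hanging from one beam, swarms of fireflies and networks of pacemaker cells settle on a common rhythm, although nobody aligns their phases at the start. The standard model of this behavior is due to Kuramoto \cite{Ku}. With the inertial term that Ermentrout \cite{Er} used to describe fireflies, and that also appears in the swing equations of power networks, it takes the form
\begin{equation}\label{model}
m\ddot\theta_j+\dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad j=1,\dots,N.
\end{equation}
Here $N\ge2$, $\theta_j$ is the phase of an oscillator with natural frequency $\omega_j$, $K>0$ is the coupling strength and $m\ge0$ is the inertia. The case $m=0$ is the first order model, for which only the initial phases are prescribed. This article shows that \eqref{model} synchronizes from unprepared phases, at a coupling strength that does not grow with the population.

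We write $\Theta=(\theta_1,\dots,\theta_N)$ and $\Omega=(\omega_1,\dots,\omega_N)$. Products and functions of vectors are taken componentwise, and
\[
\av{x}=\frac1N\sum_{j=1}^Nx_j,\qquad \av{x,y}=\av{xy},\qquad \|x\|=\av{x,x}^{1/2},\qquad D(x)=\max_{j,k}(x_j-x_k).
\]
The mean frequency is $\omega=\av\Omega$, and the order parameters are
\[
Z_l(\Theta)=\av{e^{\ii l\Theta}},\qquad Z=Z_1=Re^{\ii\psi},\qquad R=|Z|.
\]
We denote by $\mu$ the uniform probability measure on $\T^N=(\R/2\pi\mathbb Z)^N$.

\begin{definition}
A solution of \eqref{model} achieves \emph{complete frequency synchronization} if $\dot\theta_j(t)\to\omega$ for every $j$. It \emph{phase-locks} if, in addition, every $\theta_j(t)-\omega t$ converges. The limit is then a \emph{phase-locked state}. Such a state is \emph{principal} if its phases lie in an arc of length less than $\pi/2$.
\end{definition}

\begin{remark}\label{necessary}
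Up to rotation there is at most one principal state in $\T^N$ (Lemma~\ref{equilibria}). The coupling term in \eqref{model} is bounded by $K$, so no solution synchronizes if $K<D(\Omega)/2$.
\end{remark}

Hsia, Jung and Kwon \cite{HJK} proved synchronization for small $mK$ and small $D(\Omega)/K$ when a sufficient majority of the phases starts in an arc shorter than $\pi$. For $N=3$ they removed all conditions on the initial data. On the basis of simulations they conjectured that, for any $N$, synchronization is unconditional when $D(\Omega)/K$ is small. Ha and Ryoo \cite[Example 2.2]{HR} gave special non-synchronizing solutions for $N\ge4$. They conjectured that for $m=0$ there is a universal constant $C$ such that, for almost every $\Theta(0)$ and $\Omega$, the solution phase-locks for every $K>CD(\Omega)$ \cite[Conjecture 2.1, weak version]{HR}.

The strongest results in this direction that we know of involve $R_0=R(\Theta(0))$. For $m=0$, improving on \cite{HKR}, Ha and Ryoo \cite{HR} proved phase-locking when $K>1.6D(\Omega)/R_0^2$, and for almost every initial datum when $K>1.6ND(\Omega)$. For $m>0$, Cho, Dong, Ha and Ryoo \cite{CDHR} proved it when $D(\Omega)/K$, $D(\dot\Theta(0))/K$ and $mK$ are all at most a small multiple of $R_0^2$; see also \cite{CDHR2}. However, the $\mu$-average of $R_0^2$ is $1/N$. For typical phases these theorems therefore need $K\gtrsim ND(\Omega)$ and $mK\lesssim1/N$. At a fixed value of $D(\Omega)/K>0$, the fraction of $\T^N$ that they cover is exponentially small in $N$.

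Our first theorem covers all but a vanishing fraction.

\begin{theorem}\label{main}
For every $\gamma>0$ there is a constant $C_\gamma$, depending only on $\gamma$, with the following property. Let $N\ge2$, $m\ge0$ and $\Omega,V\in\R^N$, and put
\begin{equation}\label{Gamma}
\Gamma=D(\Omega)+mD(\Omega)^2+mD(V)^2 .
\end{equation}
There is a Borel set $\mathcal E\subset\T^N$ with $\mu(\mathcal E)\le N^{-\gamma}$ such that, for every $\Theta(0)\notin\mathcal E$ and every
\begin{equation}\label{threshold}
K>C_\gamma\,\Gamma\,(1+m\Gamma),
\end{equation}
the solution of \eqref{model} with $\dot\Theta(0)=V$ phase-locks. In particular it achieves complete frequency synchronization. When $m=0$, the vector $V$ plays no role.
\end{theorem}

For $m=0$, condition \eqref{threshold} reads $K>C_\gamma D(\Omega)$. One exceptional set serves for all $K$, so we obtain the bound of Ha and Ryoo with probability at least $1-N^{-\gamma}$. The statement becomes almost sure for a growing population. Take bounded sequences $(\omega_j)$, $(V_j)$ and independent uniform phases $\theta_j(0)$, $j\ge1$. By the Borel--Cantelli lemma with $\gamma=2$, there is a deterministic $K_*$ such that almost surely, for all large $N$, the system formed by the first $N$ oscillators phase-locks at every $K>K_*$.

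If the velocities are sampled as well, then they drop out of the threshold and the limit can be identified.

\begin{theorem}\label{basin}
Let $\gamma,m,K,W>0$. There is $N_0=N_0(\gamma,m,K,W)$ such that the following holds for $N\ge N_0$. Suppose that
\begin{equation}\label{threshold2}
K>C_\gamma\,D(\Omega)\big(1+mD(\Omega)\big)^3,
\end{equation}
and let $Q\subset[\omega-W,\omega+W]^N$ be a product of closed intervals of length at least $1/N$. Then for all but a fraction $N^{-\gamma}$ of the data $(\Theta(0),\dot\Theta(0))\in\T^N\times Q$, the solution of \eqref{model} phase-locks at the principal state.
\end{theorem}

Thus the basin of the principal state fills $\T^N\times Q$ as $N\to\infty$. Convergence to this state from generic data is part of \cite[Conjecture 3.2]{CDHR}.

\begin{remark}
Neither theorem imposes an upper bound on $mK$, or any hypothesis on how the frequencies are distributed. By Remark~\ref{necessary}, condition \eqref{threshold2} is optimal up to a constant factor as long as $mD(\Omega)$ is bounded, and so is \eqref{threshold} for equal initial velocities. We do not claim that the exceptional sets are null. The constant $C_\gamma$ given by the proof is very large, and we do not know the optimal growth of the threshold as $mD(\Omega)\to\infty$.
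\end{remark}

The difficulty lies in the region where $R$ is small. The divergence of the first order vector field is $K(1-NR^2)$. Volume expansion therefore drives solutions only as far as $R=N^{-1/2}$, which is the source of the factor $N$ in \cite{HR}. (In the Winfree model it reaches a level independent of $N$, and Ryoo \cite{Ry} uses this to prove almost global convergence.) With inertia, volume contracts everywhere. In the mean-field limit, uniformly distributed phases stay uniformly distributed. That state is linearly unstable at strong coupling \cite{SM}, and in related particle systems such an instability is known to act on a time scale $\log N$ for some configurations \cite{HN}. We need it to act on nearly all configurations, and we must then control the solution for all later times.

To state the two lemmas that do this, we normalize the system. Let $\lambda>0$ solve $m\lambda^2+\lambda=K/2$, and put
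\begin{equation}\label{scaling}
a=\frac{m\lambda}{1+m\lambda},\quad b=1-a,\quad w_j=\frac{\omega_j-\omega}{\lambda},\quad \eps=\frac{D(\Omega)}{\lambda},\quad \beta=\eps^2+b\eps .
\end{equation}
After subtracting $\omega t$ from each phase and taking $\lambda t$ as the new time, \eqref{model} becomes
\begin{equation}\label{norm}
a\ddot\Theta+b\dot\Theta=bw+F(\Theta),\qquad F(\Theta)=2\im\big(Ze^{-\ii\Theta}\big).
\end{equation}
Note that $\av w=0$, $D(w)=\eps$ and $|w_j|\le\eps$. We write $v=\dot\Theta$. A \emph{state} is a pair $X=(\Theta,v)$, or just $\Theta$ when $a=0$. The \emph{distance} between two states is $\|\Theta-\tilde\Theta\|+a\|v-\tilde v\|$.

\begin{definition}
A smooth curve $\Theta:[0,\infty)\to\R^N$ is \emph{$\rho$-quiet} if, for all $t\ge0$,
\[
R(\Theta(t))\le\rho,\qquad a\|\dot\Theta(t)\|\le\rho,\qquad \int_t^{t+1}\|\dot\Theta\|\le\rho .
\]
A \emph{free motion} is a solution of $a\ddot\Theta+b\dot\Theta=bw$.
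\end{definition}

The first lemma reduces the problem to quiet solutions.

\begin{lemma}\label{trap}
System \eqref{norm} has an open, forward invariant set of states $\U$, $2\pi$-periodic in each phase, with the following properties.
\begin{enumerate}
\item[(a)] $R>0$ on $\U$, and every state with $R^2>2a\|v\|^2+4002\beta$ lies in $\U$.
\item[(b)] Every solution that enters $\U$ phase-locks. Its limit is principal, except for a Lebesgue null set of initial states.
\item[(c)] Let $\eta\ge0$, and suppose that $\beta\le\eta b$ and $a\|v(0)\|^2\le\eta b$. If the solution never enters $\U$, then it is $400\sqrt\eta$-quiet.
\end{enumerate}
\end{lemma}

The second says that quiet solutions are rare. It uses the deformations
\begin{equation}\label{Psi}
\Psi_\zeta(\Theta,v)=\big(\Theta+\im(\zeta e^{-\ii\Theta}),\,v\big),\qquad \zeta\in\mathbb D_N=\{\zeta\in\mathbb C:|\zeta|\le N^{-3}\}.
\end{equation}

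\begin{lemma}\label{thin}
For every $\ell\ge1$ there are $\rho\in(0,1)$ and $N_1$, depending only on $\ell$, such that the following holds when $N\ge N_1$ and $\eps\le\rho$. Call a state $X$ \emph{stalled} if
\begin{enumerate}
\item[(S1)] for some $s\in[0,N^{-\ell}]$, the solution of
\begin{equation}\label{family}
a\ddot\Theta+b\dot\Theta=bw+(1+s)F(\Theta)
\end{equation}
starting from $X$ is $\rho$-quiet, and
\item[(S2)] some free motion starting within distance $N^{-1/5}$ of $X$ satisfies $|Z_1|,|Z_2|\le N^{-1/4}$ for $0\le t\le T:=2\ell\log N$.
\end{enumerate}
Then, for every state $X$, the set of $\zeta\in\mathbb D_N$ for which $\Psi_\zeta X$ is stalled occupies at most a fraction $N^{7-2\ell}$ of the area of $\mathbb D_N$.
\end{lemma}

The idea is as follows. Along a quiet solution with small $Z_2$, two real directions expand at a rate close to $1$, while all the others grow at a rate that we can make as small as we please. A solution that stays quiet cannot use the fast directions. It therefore follows a free motion, and keeps $Z_2$ small, for an arbitrarily large multiple of $\log N$. Over so long a time, the two fast directions determine $\zeta$ to within $O(N^{-\ell})$. Since there are two of them, the resulting bound is small enough to be summed over all values of $K$. Theorems~\ref{main} and \ref{basin} follow from the two lemmas by Fubini's theorem.

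Finally, the exceptions to the conjecture of \cite{HJK} are not confined to special frequencies.

\begin{theorem}\label{failure}
Let $m\ge0$. Suppose that $\omega_*=\max_j|\omega_j-\omega|>0$ and
\begin{equation}\label{Sigma}
\Sigma:=\sum_{j=1}^N\sqrt{1-(\omega_j-\omega)^2/\omega_*^2}>4 .
\end{equation}
Then, for every sufficiently large $K$, system \eqref{model} has a solution that does not achieve complete frequency synchronization.
\end{theorem}

Condition \eqref{Sigma} is open in $\Omega$. It holds, for instance, for $N\ge7$ equally spaced frequencies.

\section{Complete synchronization}

We work with \eqref{norm}. The field $F$ is the gradient of $R^2$ for the inner product $\av{\cdot,\cdot}$, and it satisfies $\av F=0$ and $|F_j|\le2R$. Its derivative $H$ is symmetric, with
\begin{equation}\label{hess}
\begin{aligned}
\av{x,Hx}&=2|\av{e^{\ii\Theta}x}|^2-2R\av{\cos(\Theta-\psi)\,x^2}\\
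&=-\frac1{N^2}\sum_{j,k}\cos(\theta_j-\theta_k)(x_j-x_k)^2 .
\end{aligned}
\end{equation}
Since $N^{-2}\sum_{j,k}(x_j-x_k)^2\le2\|x\|^2$, we have $\|Hx\|\le2\|x\|$, so $F$ is $2$-Lipschitz. We shall also use
\begin{equation}\label{taylor}
\begin{gathered}
|Z_l(\Theta+x)-Z_l(\Theta)|\le l\|x\|,\\
\big|Z(\Theta+x)-Z(\Theta)-\av{\ii e^{\ii\Theta}x}\big|\le\tfrac12\|x\|^2,
\end{gathered}
\end{equation}
and the identity
\begin{equation}\label{mode}
\av{\ii e^{\ii\Theta}\cdot2\im(ze^{-\ii\Theta})}=z-\bar z\,Z_2(\Theta),\qquad z\in\mathbb C .
\end{equation}
With $B=bw+F(\Theta)$, every solution satisfies
\begin{equation}\label{vB}
a\dot v=B-bv,\qquad \dot B=Hv .
\end{equation}
As $B$ is bounded and $b>0$, the functions $v,\dot v,\ddot v$ are bounded on $[0,\infty)$.

We begin with Lemma~\ref{trap}. The work done by the natural frequencies is not a function on the torus, and we replace it by a periodic function. This is in the spirit of the Bakaev--Guzh method of periodic Lyapunov functions; see \cite{SP}. We also add the cross term that is customary for damped gradient systems \cite{HJ}.

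\begin{proof}[Proof of Lemma~\ref{trap}]
{\sc Step 1.} Let
\[
\chi(y)=\pi\max\{0,-\cos2y\},\qquad h(y)=\int_0^y(1-\chi).
\]
The function $\chi$ is even and $\pi$-periodic, has mean $1$, and vanishes within distance $\pi/4$ of $\pi\mathbb Z$. Hence $h$ is odd and $\pi$-periodic, with $|h|\le\pi/2$. Define
\[
P=\frac1{2N^2}\sum_{j,k}(w_j-w_k)\,h(\theta_j-\theta_k),\qquad\text{so that } |P|\le\eps .
\]
Because $\av w=0$,
\[
J:=\av{w,v}-\dot P=\frac1{2N^2}\sum_{j,k}(w_j-w_k)(v_j-v_k)\,\chi(\theta_j-\theta_k).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{J1}
|J|\le\frac{\eps}{\sqrt2}\,\|v\|\Big(\frac1{N^2}\sum_{j,k}\chi(\theta_j-\theta_k)^2\Big)^{1/2}\le3\eps\|v\| .
\end{equation}
Put $I=\frac14\|v\|^2+\frac1{16}\|B\|^2$, and note that $I\ge\frac14\|v\|\|B\|$. We claim that
\begin{equation}\label{J2}
|J|\le I+9\eps^2\ \text{ always},\qquad |J|\le I\ \text{ if }\|v\|\ge12\eps\text{ or }R\ge30\eps .
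\end{equation}
Only the case $R\ge30\eps>0$ is not immediate from \eqref{J1}. If $\chi(\theta_j-\theta_k)\ne0$, then one of $\theta_j-\psi$ and $\theta_k-\psi$ is farther than $\pi/8$ from $\pi\mathbb Z$. The corresponding component of $B$ has modulus at least $2R\sin(\pi/8)-\eps\ge R/2$. Thus
\[
\chi(\theta_j-\theta_k)^2\le(2\pi/R)^2(B_j^2+B_k^2)\qquad\text{for all }j,k,
\]
and \eqref{J1} gives $|J|\le(2\pi\eps/R)\|v\|\|B\|\le I$.

Now define
\[
G=\frac a2\|v\|^2-R^2-bP-\frac{ab}4\av{v,B}.
\]
Along a solution,
\begin{equation}\label{RP}
\frac d{dt}(R^2+bP)=\av{v,B}-bJ .
\end{equation}
Together with \eqref{vB}, this yields
\begin{equation}\label{Gdot}
\frac{\dot G}b=-\|v\|^2-\frac14\|B\|^2+\frac b4\av{v,B}-\frac a4\av{v,Hv}+J\le-2I+J .
\end{equation}
Here we used $\frac b4\av{v,B}\le\frac b8\|v\|^2+\frac18\|B\|^2$ and $\frac a2+\frac b8\le\frac12$. The computation is also valid for $a=0$.

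Next, $\frac{ab}4|\av{v,B}|\le\frac a4\|v\|^2+\frac{ab^2}{16}\|B\|^2$, where $ab^2\le\frac14$ and $\|B\|^2\le8R^2+2\eps^2$. Therefore
\begin{equation}\label{compare}
\frac a4\|v\|^2-2R^2-\beta\le G\le a\|v\|^2-\frac12R^2+\beta .
\end{equation}

{\sc Step 2.} Let $\U=\{G<-2000\beta\}$. On $\U$ we have $2R^2\ge-G-\beta>1999\beta$, and so $R>30\eps$. This and the upper bound in \eqref{compare} prove (a).

By \eqref{J2} and \eqref{Gdot}, $\dot G\le-bI$ on $\U$. Hence $\U$ is forward invariant, and a solution in $\U$ satisfies $\inf_tR>30\eps$. Since $G$ is bounded below, $\int^\infty\|v\|^2<\infty$. As $\|v\|^2$ has a bounded derivative, $v\to0$. By Lemma~\ref{equilibria}(i), $\Theta$ converges to an equilibrium. At that equilibrium
\[
|\sin(\theta_j-\psi)|=\frac{b|w_j|}{2R}\le\frac1{60}\qquad\text{for all }j.
\]
So either it is principal, or $\cos(\theta_j-\psi)<0$ for some $j$. By Lemma~\ref{equilibria}(ii), the second case occurs only for a null set of initial states. This proves (b).

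{\sc Step 3.} Assume the hypotheses of (c), so that $\eps^2\le\eta b$ and $b\eps\le\eta$. By \eqref{compare}, $G(0)\le2\eta b$. Whenever $G>145\eta b$, \eqref{compare} forces $\|v\|>12\eps$, and then $\dot G\le0$. Since the solution avoids $\U$, we obtain
\begin{equation}\label{band}
-2000\,\eta b\le G(t)\le145\,\eta b\qquad\text{for all }t\ge0 .
\end{equation}
Integrating $\dot G\le-bI+9b\eps^2$ gives $\int_t^{t+1}I\le2154\eta$. Hence $\int_t^{t+1}\|v\|\le100\sqrt\eta$.

From \eqref{compare} and \eqref{band} we get $R(0)^2\le4004\eta$. Suppose that $R(t)>30\eps$, and let $t_1\ge0$ be the least time such that $R\ge30\eps$ on $[t_1,t]$. Either $t_1=0$ or $R(t_1)=30\eps$, so $R(t_1)^2\le4004\eta$. On $[t_1,t]$ we have $|J|\le I$. Thus $\int_{t_1}^tI\le2145\eta$ by \eqref{Gdot} and \eqref{band}, and the right side of \eqref{RP} is at most $5I$. It follows that
\[
R(t)^2\le4004\eta+5\cdot2145\eta+2b\eps\le15000\eta .
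\]
This bound is trivial if $R(t)\le30\eps$. Finally, \eqref{compare} gives
\[
a^2\|v\|^2\le a\|v\|^2\le4(G+2R^2+\beta)\le400^2\eta .
\]
This proves (c).
\end{proof}

Next we compare two approximate solutions. Let $\Theta$ and $\tilde\Theta$ be smooth curves with
\begin{equation}\label{pair}
a\ddot\Theta+b\dot\Theta=bw+F(\Theta)+f,\qquad
a\ddot{\tilde\Theta}+b\dot{\tilde\Theta}=bw+F(\tilde\Theta)+\tilde f,
\end{equation}
and set
\[
x=\tilde\Theta-\Theta,\quad u=a\dot x,\quad d=\|x\|+\|u\|,\quad
q=\av{\ii e^{\ii\Theta}x},\quad p=\av{\ii e^{\ii\Theta}(x+u)} .
\]
The complex number $p$ measures the two fast directions. The following estimate is of Lyapunov--Perron type: we integrate $p$ backward in time and everything else forward. Its constants depend neither on $N$ nor on the inertia.

\begin{lemma}\label{dichotomy}
Suppose that $\|\tilde f-f\|\le r$ on $[0,\tau]$.
\begin{enumerate}
\item[(a)] We have $d(\tau)\le e^{6\tau}(3d(0)+r)$.
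\item[(b)] Let $0<\kappa\le\frac12$, $A=10^4\kappa^{-2}$ and $0<\delta\le1/A$. Suppose that $\Theta$ is $\delta$-quiet, and that $|Z_2(\Theta)|\le\delta$ and $\|x\|\le\delta$ on $[0,\tau]$. Then
\begin{align}
d(\tau)&\le A\big(e^{\kappa\tau}(d(0)+r)+|p(\tau)|\big),\label{slow}\\
|p(0)|&\le A\big(\delta\,d(0)+r+e^{-\kappa\tau}|p(\tau)|\big).\label{fast}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=F(\tilde\Theta)-F(\Theta)+\tilde f-f$ and $\xi=x+u$. Since $a+b=1$, we have $\dot\xi=u+E$. Also $\dot u=-(b/a)u+E$ if $a>0$, and $u=0$ if $a=0$. Hence
\begin{equation}\label{integrals}
\|u(t)\|\le\|u(0)\|+\int_0^t\|E\|,\qquad
\|\xi(t)\|\le\|\xi(0)\|+\int_0^t\big(\|u\|+\|E\|\big).
\end{equation}
The function $y=\|\xi\|+2\|u\|$ satisfies $d\le y\le3d$. As $\|E\|\le2\|x\|+r$, we get $y(t)\le y(0)+\int_0^t(6y+3r)$. Gronwall's inequality proves (a).

For (b), let $\tilde Z=Z(\tilde\Theta)$ and write
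\[
F(\tilde\Theta)-F(\Theta)=2\im\big((\tilde Z-Z)e^{-\ii\Theta}\big)+2\im\big(\tilde Z(e^{-\ii\tilde\Theta}-e^{-\ii\Theta})\big).
\]
By \eqref{taylor}, $|\tilde Z|\le2\delta$ and
\begin{equation}\label{E}
E=2\im(qe^{-\ii\Theta})+g,\qquad \|g\|\le5\delta d+r .
\end{equation}
Differentiating $p$ and $q$, and using \eqref{mode}, we find
\begin{align}
\dot p&=p-\bar qZ_2(\Theta)+\av{\ii e^{\ii\Theta}g}-\av{e^{\ii\Theta}\dot\Theta\,\xi},\label{pdot}\\
a\dot q&=p-q-a\av{e^{\ii\Theta}\dot\Theta\,x}.\label{qdot}
\end{align}
In particular $|\dot p-p|\le(6\delta+\|\dot\Theta\|)d+r$.

For a function $\phi$ let $[\phi]=\sup_{0\le t\le\tau}e^{-\kappa t}|\phi(t)|$, with $\|\cdot\|$ in place of $|\cdot|$ for vectors. Let $M=[d]$. Since $\Theta$ is $\delta$-quiet, the integral of $e^{-|t-t'|/2}\|\dot\Theta(t')\|$ over $t'\ge t$, or over $0\le t'\le t$, is at most $3\delta$. From
\[
p(t)=e^{t-\tau}p(\tau)-\int_t^\tau e^{t-t'}(\dot p-p)(t')\,dt'
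\]
and $1-\kappa\ge\frac12$, we obtain
\begin{equation}\label{pbound}
[p]\le e^{-\kappa\tau}|p(\tau)|+15\delta M+r .
\end{equation}
If $a=0$, then $q=p$. If $a>0$, then \eqref{qdot} gives
\[
q(t)=e^{-t/a}q(0)+\int_0^te^{-(t-t')/a}\Big(\frac pa-\av{e^{\ii\Theta}\dot\Theta\,x}\Big)(t')\,dt' .
\]
Since $a\le1$, in both cases $[q]\le d(0)+[p]+3\delta M$.

Let $S_0=d(0)+r+e^{-\kappa\tau}|p(\tau)|$ and $S=S_0+\delta M$. Using \eqref{pbound}, \eqref{E} and \eqref{integrals} in turn, we get
\[
[q]\le18S,\qquad [E]\le41S,\qquad [u]\le42\kappa^{-1}S,\qquad [\xi]\le84\kappa^{-2}S .
\]
Thus $M\le[\xi]+2[u]\le200\kappa^{-2}(S_0+\delta M)$. As $\delta\le1/A$, the last term can be absorbed, and $M\le400\kappa^{-2}S_0$. This implies \eqref{slow}. Inserting it in \eqref{pbound} gives \eqref{fast}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thin}]
Choose
\[
\kappa=\frac1{20\ell},\qquad A=\frac{10^4}{\kappa^2},\qquad \delta=\frac1{16A},\qquad \sigma=\frac\delta3,\qquad \rho=\frac\sigma{12A}.
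\]
Then $e^{\kappa T}=N^{1/10}$ and $e^{-T/2}=N^{-\ell}$. Throughout the proof, $N$ is large in terms of $\ell$ only.

{\sc Step 1.} Let $\Theta$ be a $\rho$-quiet solution of \eqref{family} with $0\le s\le N^{-\ell}$. Let $\Theta^\circ$ be a free motion with $|Z_1|,|Z_2|\le N^{-1/4}$ on $[0,T]$. Suppose that their initial states are within distance $2N^{-1/5}$. We claim that
\begin{equation}\label{shadow}
\|\Theta^\circ-\Theta\|<\sigma\quad\text{and}\quad|Z_2(\Theta)|\le\delta\qquad\text{on }[0,T].
\end{equation}

Use \eqref{pair} with $\tilde\Theta=\Theta^\circ$, $f=sF(\Theta)$ and $\tilde f=-F(\Theta^\circ)$. We may take $r=4N^{-1/5}$. As long as $\|x\|\le\sigma$, we have $|Z_2(\Theta)|\le N^{-1/4}+2\sigma\le\delta$. So it suffices to rule out a first time $\tau\le T$ at which $\|x\|=\sigma$.

At such a time, \eqref{taylor} gives $|q|\le\rho+N^{-1/4}+\sigma^2/2$. The velocity of a free motion is a convex combination of its initial value and $w$. Since $\|w\|\le\eps\le\rho$, we have $a\|\dot\Theta^\circ\|\le\rho+2N^{-1/5}$, and hence $\|u\|\le2\rho+2N^{-1/5}$. Therefore
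\[
|p(\tau)|\le|q(\tau)|+\|u(\tau)\|\le3\rho+\sigma^2+3N^{-1/5}.
\]
Now \eqref{slow} yields
\[
\sigma\le d(\tau)\le9AN^{-1/10}+3A\rho+A\sigma^2=9AN^{-1/10}+\frac\sigma4+\frac\sigma{48}.
\]
This is false for large $N$, which proves \eqref{shadow}.

{\sc Step 2.} Let $X=(\vartheta,v)$, and suppose that $\Psi_\zeta X$ and $\Psi_{\zeta+z}X$ are stalled, with $\zeta,\zeta+z\in\mathbb D_N$. Let $\Theta$ and $\tilde\Theta$ be the quiet solutions provided by (S1). Their values of $s$ may differ, but \eqref{pair} holds with $r=4N^{-\ell}$. Moreover
\[
x(0)=\im(ze^{-\ii\vartheta}),\qquad u(0)=0,\qquad d(0)\le|z|\le2N^{-3}.
\]
So Step 1 applies to both solutions with the same free motion, namely the one that (S2) provides for $\Psi_\zeta X$. On $[0,T]$ we thus have
\[
\|x\|\le2\sigma\le\delta,\qquad|Z_2(\Theta)|\le\delta,\qquad|p|\le2\sigma+2\rho\le1 .
\]

Since $\|\Theta(0)-\vartheta\|\le N^{-3}$, we have $|Z_2(\vartheta)|\le\delta+2N^{-3}$. By \eqref{mode},
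\[
|p(0)|\ge\tfrac12|z-\bar zZ_2(\vartheta)|-N^{-3}|z|\ge\tfrac14|z| .
\]
Apply \eqref{fast} on $[0,T]$ with the exponent $\frac12$, for which the constant is smaller than $A$. We obtain $\frac14|z|\le\frac1{16}|z|+5AN^{-\ell}$, and so $|z|\le27AN^{-\ell}$. Hence the set in question lies in a disc of radius $27AN^{-\ell}$. Its relative area is at most $729A^2N^{6-2\ell}\le N^{7-2\ell}$.
\end{proof}

We record two facts for the proofs of the theorems. First, the set of stalled states is periodic in the phases, and it is closed by compactness and continuous dependence. Second, $\Psi_\zeta$ acts on $\T^N$ as a diffeomorphism with Jacobian
\begin{equation}\label{jac}
\prod_{j=1}^N\big(1-\re(\zeta e^{-\ii\theta_j})\big)\le(1+N^{-3})^N\le2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\ell=\gamma+9$, and take $\rho$ and $N_1$ from Lemma~\ref{thin}. Subtract from every phase the solution of $m\ddot y+\dot y=\omega$ with $y(0)=0$ and, if $m>0$, $\dot y(0)=\av V$. This does not affect phase-locking. So we may assume that $\omega=0$ and $\av V=0$, and then $\|V\|\le D(V)$.

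The number $\lambda$ increases with $K=2\lambda(1+m\lambda)$. When $\lambda\ge\Gamma$, we have $\eps\le1$, and \eqref{scaling} gives
\begin{equation}\label{eta}
\frac\beta b=\eps^2+\frac{mD(\Omega)^2}\lambda+\eps\le\frac{2\Gamma}\lambda,\qquad
\frac{a\|v(0)\|^2}b=\frac{m\|V\|^2}\lambda\le\frac\Gamma\lambda .
\end{equation}
Let $\mathcal E_K$ be the set of initial phases whose solution at coupling $K$ never enters $\U$. By Lemma~\ref{trap}(c),
\begin{equation}\label{quietK}
\text{every solution starting from $\mathcal E_K$ is $600\sqrt{\Gamma/\lambda}$-quiet.}
\end{equation}
We shall find $L\ge1$, depending only on $\gamma$, such that all the sets $\mathcal E_K$ with $\lambda\ge L\Gamma$ lie in one Borel set of measure at most $N^{-\gamma}$. By Lemma~\ref{trap}(b), the theorem then holds with $C_\gamma=2L^2$, because $2L^2\Gamma(1+m\Gamma)\ge2L\Gamma(1+mL\Gamma)$.

{\sc Step 1.} Let $L_N=(1200N^{\gamma+1})^2$. If $\lambda\ge L_N\Gamma$, then \eqref{quietK} gives
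\[
\mathcal E_K\subset\{R\le\tfrac12N^{-\gamma-1}\}.
\]
By Lemma~\ref{random}(i), this set has measure at most $\frac12N^{-\gamma}$. This settles the case $\Gamma=0$, and from now on $\Gamma>0$.

{\sc Step 2.} Let $L_*=(1200/\rho)^2$. We treat the range $L_*\Gamma\le\lambda\le L_N\Gamma$ for $N\ge N_2$, where $N_2\ge N_1$ is large in terms of $\gamma$ only. The corresponding values of $K$ form an interval whose endpoints have ratio at most $L_N^2$. It is covered by at most $N^{\ell+1}$ windows $[K_0,(1+N^{-\ell})K_0]$, with $K_0$ in the interval.

Fix a window, and use the normalization belonging to $K_0$, with parameter $\lambda_0$. Then $\eps\le1/L_*\le\rho$, and the system with coupling $K=(1+s)K_0$ is exactly \eqref{family}. We have $\lambda_0\le\lambda\le2\lambda_0$. A unit time interval for $K_0$ is thus covered by two unit intervals for $K$. Also, $a\|v\|$ equals $m/(1+m\lambda)$ times the speed in the original time, so it changes by a factor at most $2$ between the two normalizations. By \eqref{quietK}, a solution starting from $\mathcal E_K$ is $\rho/2$-quiet in its own normalization, and hence $\rho$-quiet in that of $K_0$. So its initial state satisfies (S1).

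The free motion with the same initial state is $\Theta(0)+\phi(t)$, where $\phi(0)=0$ and
\begin{equation}\label{free}
\dot\phi(t)=(1-e^{-bt/a})\,w+e^{-bt/a}\,v(0),
\end{equation}
or $\dot\phi=w$ if $a=0$. The curve $\phi$ does not depend on $\Theta(0)$. We have $\min\{1,a/b\}\le2a$, and $a\|v(0)\|\le1$ by \eqref{eta}. Hence $\int_t^{t+1}\|\dot\phi\|\le3$, and the length of $\phi$ on $[0,T]$ is at most $3(T+1)\le\sqrt N$. By Lemma~\ref{random}(ii), (S2) holds for all $\Theta(0)$ outside an open set of measure at most $40Ne^{-\sqrt N/16}$.

Let $\mathcal S$ be the set of $\Theta\in\T^N$ for which $(\Theta,v(0))$ is stalled. By \eqref{jac}, $\mu(\mathcal S)\le2\mu(\Psi_\zeta^{-1}\mathcal S)$ for every $\zeta\in\mathbb D_N$. Averaging over $\zeta$, and using Fubini's theorem and Lemma~\ref{thin}, we get $\mu(\mathcal S)\le2N^{7-2\ell}$.

Now sum over the windows. All the sets $\mathcal E_K$ of this step lie in a Borel set of measure at most
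\[
N^{\ell+1}\big(2N^{7-2\ell}+40Ne^{-\sqrt N/16}\big)=2N^{-\gamma-1}+40N^{\ell+2}e^{-\sqrt N/16}\le\tfrac12N^{-\gamma}.
\]

{\sc Step 3.} Take $L=\max\{L_*,L_{N_2}\}$. For $N\ge N_2$, Steps 1 and 2 together cover all $\lambda\ge L\Gamma$. For $N<N_2$ we have $L\ge L_N$, and Step 1 alone does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basin}]
Keep $\ell,\rho,L$ from the previous proof, and put $\eta=2/L$, so that $400\sqrt\eta\le\rho$. Let $\Gamma=D(\Omega)+mD(\Omega)^2$. Condition \eqref{threshold2} implies \eqref{threshold}, so $\lambda\ge L\Gamma$. As in \eqref{eta},
\[
\eps\le\rho,\qquad \beta\le\eta b,\qquad \eps^2\le b\,\Gamma/\lambda\le\tfrac12\eta b .
\]
In the normalized variables, $Q$ lies in $[-W/\lambda,W/\lambda]^N$ and has sides of length at least $1/(\lambda N)$. Put $Y=\T^N\times Q$. Choose $t_0\ge0$ with $(W/\lambda)e^{-bt_0/a}\le\frac18\sqrt{\eta b}$. By \eqref{free}, every free motion starting in $Y$ has speed at most $\frac78\sqrt{\eta b}$ at time $t_0$. Below, the implied constants and the required size of $N$ depend only on $\gamma,m,K,W$.

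Call $X\in Y$ \emph{good} if the free motion starting from $X$ satisfies $|Z_1|,|Z_2|\le N^{-1/4}$ on $[0,t_0+T]$. That motion has length $O(\log N)$. So by Lemma~\ref{random}(ii), all but a fraction $40Ne^{-\sqrt N/16}$ of $Y$ is good. Let $\mathcal B$ be the closed set of good states whose solution never enters $\U$, and let $\Phi$ be the time-$t_0$ map of \eqref{norm}.

Let $X\in\mathcal B$. By Lemma~\ref{dichotomy}(a), the distance from $\Phi X$ to the state of the free motion at time $t_0$ is at most $2e^{6t_0}N^{-1/4}\le N^{-1/5}$. Thus $\Phi X$ satisfies (S2). Moreover
\[
\|v(t_0)\|\le\tfrac78\sqrt{\eta b}+a^{-1}N^{-1/5}\le\sqrt{\eta b}.
\]
By Lemma~\ref{trap}(c), $\Phi X$ also satisfies (S1), with $s=0$. So every state in $\Phi(\mathcal B)$ is stalled.

Consider $\hat\Psi_\zeta=\Phi^{-1}\circ\Psi_\zeta\circ\Phi$. The vector field of \eqref{norm} has constant divergence $-Nb/a$, so $\Phi$ has constant Jacobian. By \eqref{jac}, the Jacobian of $\hat\Psi_\zeta$ is at most $2$. The vector field is also Lipschitz for the norm $\|\Theta\|+\|v\|$, uniformly in $N$, and hence so is $\Phi^{-1}$. Consequently $\hat\Psi_\zeta$ moves each state by $O(N^{-3})$ in this norm, and each coordinate by $O(N^{-5/2})$. All the sets $\hat\Psi_\zeta^{-1}\mathcal B$ therefore lie in $Y'=\T^N\times Q'$, where $Q'$ is a slightly enlarged box and
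\[
|Y'|\le\big(1+O(N^{-3/2})\big)^N|Y|\le2|Y| .
\]
If $\hat\Psi_\zeta X\in\mathcal B$, then $\Psi_\zeta(\Phi X)$ is stalled. Averaging the inequality $|\mathcal B|\le2|\hat\Psi_\zeta^{-1}\mathcal B|$ over $\zeta\in\mathbb D_N$ and applying Lemma~\ref{thin}, we obtain
\[
|\mathcal B|\le2N^{7-2\ell}|Y'|\le4N^{7-2\ell}|Y| .
\]
For large $N$, the solution thus enters $\U$ for all but a fraction $N^{-\gamma}$ of $Y$. Lemma~\ref{trap}(b) completes the proof.
\end{proof}

\section{Failure of unconditional synchronization}

In this section we prove Theorem~\ref{failure}. The obstruction is topological: $Z$ does not vanish on $\U$, yet it winds around the origin along a loop in $\U$ that bounds a disc in the state space.

\begin{proof}[Proof of Theorem~\ref{failure}]
As $K\to\infty$ we have $\lambda\to\infty$ and $\beta\to0$. Take $K$ so large that
\[
4002\beta<\min\{1/4,\,(\Sigma-4)/N\}^2 .
\]
Since $w\ne0$, every equilibrium of \eqref{norm} has $R>0$, and $2R\sin(\theta_j-\psi)=bw_j$. Hence $|\sin(\theta_j-\psi)|\le|\omega_j-\omega|/\omega_*$, and $\sum_j|\cos(\theta_j-\psi)|\ge\Sigma$. If at most two of the cosines are negative, then
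\[
NR=\sum_j\cos(\theta_j-\psi)\ge\Sigma-4,
\]
and the equilibrium lies in $\U$ by Lemma~\ref{trap}(a). By Lemma~\ref{equilibria}(ii), the states attracted to the remaining equilibria lie in a countable union $\mathcal M$ of $C^1$ submanifolds of codimension at least $3$.

Let $\alpha_j=2\pi j/N$. Condition \eqref{Sigma} forces $N\ge3$, so $Z_1(\alpha)=Z_2(\alpha)=0$. For $|\zeta|\le1$ put $\Theta_\zeta=\alpha+\im(\zeta e^{-\ii\alpha})$. Then $\|\Theta_\zeta-\alpha\|^2=|\zeta|^2/2$, and \eqref{taylor} and \eqref{mode} give
\[
|Z(\Theta_\zeta)-\zeta/2|\le1/4 .
\]
So for $|\zeta|=1$ the states $(\Theta_\zeta,0)$ lie in $\U$, and $Z$ has winding number one along this loop. (If $a=0$, omit the velocity.) Both properties persist for $X_\zeta=(\Theta_\zeta,0)+X_*$ when the vector $X_*$ is small.

The vectors $X_*$ for which some $X_\zeta$ with $|\zeta|\le1$ lies in $\mathcal M$ form a null set. Indeed, they lie in the image of $\mathcal M\times\mathbb C$ under the smooth map $(X,\zeta)\mapsto X-(\Theta_\zeta,0)$, and each piece of $\mathcal M\times\mathbb C$ has smaller dimension than the state space. Fix a small $X_*$ outside this null set.

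Suppose that every solution achieves complete frequency synchronization. By Lemma~\ref{equilibria}(i), the solution starting from each $X_\zeta$ converges to an equilibrium. That equilibrium lies in $\U$, because $X_\zeta\notin\mathcal M$. Since $\U$ is open and forward invariant and the disc $|\zeta|\le1$ is compact, all these solutions lie in $\U$ at a common time $t_1$. At that time $Z$ has no zero on the disc, so its winding number along $|\zeta|=1$ is zero. But the solutions with $|\zeta|=1$ stay in $\U$ throughout $[0,t_1]$, so the winding number is still one. This contradiction proves the theorem.
\end{proof}

\section{Appendix}

We collect the standard facts about equilibria and random phases that were used above.

\begin{lemma}\label{equilibria}
The following statements hold for \eqref{norm}.
\begin{enumerate}
\item[(i)] Suppose that $v(t)\to0$, and that $w\ne0$ or $\liminf_{t\to\infty}R>0$. Then $\Theta(t)$ converges in $\R^N$ to an equilibrium with $R>0$.
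\item[(ii)] Let $n\ge1$, and consider the equilibria with $R>0$ at which at least $n$ of the numbers $\cos(\theta_j-\psi)$ are negative. The states whose solutions converge to one of them lie in a countable union of $C^1$ submanifolds of codimension at least $n$.
\item[(iii)] Up to rotation, there is at most one principal state in $\T^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $v\to0$ and $\ddot v$ is bounded, $\dot v\to0$. By \eqref{vB}, $B\to0$. Every limit point of $\Theta(t)$ in $\T^N$ is thus an equilibrium, and either hypothesis gives $R>0$ there.

Put $c_j=bw_j/2$ and $c=\max_j|c_j|$. At such an equilibrium, $R\sin(\theta_j-\psi)=c_j$ and $R=\av{\cos(\Theta-\psi)}$. So $y=\sqrt{R^2-c^2}\in[0,1]$ satisfies
\[
y^2+c^2=\frac1N\sum_{j=1}^N\pm\sqrt{y^2+c^2-c_j^2}
\]
for some choice of signs. Each root either equals $y$ or is analytic on $\R$. The equation fails for large $y$, so it has finitely many solutions in $[0,1]$. Hence there are finitely many equilibria with $R>0$ in $\T^N$, up to rotation.

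The limit set of $(\theta_j-\theta_1)_j$ in $\T^N$ is therefore finite. It is also connected, so it is a point. By continuity in $t$, the differences $\theta_j-\theta_1$ converge in $\R$. Finally $a\av v+b\av\Theta$ is constant, so $\av\Theta$ converges too.

(ii) By \eqref{hess}, $H$ is positive definite on the vectors supported on the indices with a negative cosine. So $H$ has at least $n$ positive eigenvalues $\nu$, counted with multiplicity, and each gives a positive root of $az^2+bz=\nu$. The unstable subspace of the time-one map thus has dimension at least $n$.

We use the center-stable manifold theorem \cite[Theorem III.7]{Sh}. It states that a fixed point of a $C^1$ diffeomorphism has an open neighborhood $O$ such that all points whose forward iterates remain in $O$ lie on one $C^1$ submanifold, whose codimension is the dimension of the unstable subspace. Countably many such neighborhoods cover the equilibria in question. A solution converging to one of these equilibria eventually remains in one of the neighborhoods. Its initial state then lies in the preimage of the corresponding submanifold under an iterate of the time-one map.

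(iii) The equilibria are the critical points of $R^2+b\av{w,\Theta}$. This function is unchanged by adding a constant to all phases. By \eqref{hess}, it is strictly concave on the convex set $\{\av\Theta=0,\ D(\Theta)<\pi/2\}$.
\end{proof}

\begin{lemma}\label{random}
\begin{enumerate}
\item[(i)] For $y\ge0$ we have $\mu\{R\le y\}\le Ny$.
\item[(ii)] Let $\phi:[0,\tau]\to\R^N$ be a $C^1$ curve with $\int_0^\tau\|\dot\phi\|\le\sqrt N$. For all $\Theta$ outside an open set of $\mu$-measure at most $40Ne^{-\sqrt N/16}$,
\[
|Z_l(\Theta+\phi(t))|\le N^{-1/4}\qquad\text{for }l=1,2\text{ and }0\le t\le\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $Ny<1$. Given $\theta_2,\dots,\theta_N$, the inequality $R\le y$ confines $e^{\ii\theta_1}$ to a disc of radius $Ny$. That disc meets the unit circle in an arc of length at most $2\arcsin(Ny)\le\pi Ny$.

(ii) Choose at most $5N$ points of the curve such that every point of the curve is within $\frac14N^{-1/4}$ of one of them. The set where the conclusion fails is open. On that set, by \eqref{taylor}, $|Z_1|$ or $|Z_2|$ exceeds $\frac12N^{-1/4}$ at one of the chosen points. Its real or imaginary part then exceeds $y=N^{-1/4}/\sqrt8$ in modulus.

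Each of these at most $20N$ quantities is the average of $N$ independent centered variables with values in $[-1,1]$. By Hoeffding's inequality \cite{Ho}, such an average exceeds $y$ in modulus with probability at most $2e^{-Ny^2/2}=2e^{-\sqrt N/16}$. Summing these probabilities proves the claim.
\end{proof}

\end{document}
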